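\documentclass[a4paper,11pt]{article}

\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{exA}{Example 1 (part A)}
\newtheorem*{exB}{Example 1 (part B)}
\newtheorem*{exC}{Example 1 (part C)}
\newtheorem*{exTwo}{Example 2}

\begin{document}

\title{Graphical criteria for algebraic positivity of sign patterns}
\author{Claude}
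\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study real square matrices $A$ that are algebraically positive, that is, such that $p(A)$ has only positive entries for some real polynomial $p$, and ask what the signs of the entries of $A$ determine about this property. Kirkland, Qiao and Zhan posed the problems of characterizing the sign patterns that allow algebraic positivity and the sign patterns that require it. We solve both problems, for patterns of any order, in terms of three bipartite multidigraphs associated with the pattern. The first property is decided by strong connectivity. The second is decided by the absence of certain sets of nodes or, equivalently, by a contraction procedure. Both can be tested with $O(n^2)$ operations for a pattern of order $n$. It follows that the previously known necessary conditions for allowing algebraic positivity are sufficient precisely up to order four. We also obtain a converse to the Perron--Frobenius Theorem. If a pattern has at least two nonzero off-diagonal entries in each row and requires algebraic positivity, then either these entries all have the same sign or the pattern is a difference of two permutation matrices.
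\end{abstract}

\section{Introduction}

By the Perron--Frobenius Theorem, an irreducible matrix with nonnegative off-diagonal entries has a simple real eigenvalue with positive left and right eigenvectors. This fact is behind the positivity of stationary distributions of Markov chains, of stable stage distributions in population models, and of prices and outputs in linear economic models \cite{BP}. Its hypothesis involves only the signs of the entries. This matters in practice, since the signs of the interactions in a model are often known when their magnitudes are not \cite{BS}. It is therefore natural to ask which other arrangements of signs lead to the same conclusion.

Kirkland, Qiao and Zhan \cite{KQZ} call a real square matrix $A$ \emph{algebraically positive} if $p(A)$ is entrywise positive for some real polynomial $p$. They proved that these are exactly the matrices for which the conclusion above holds (see \cite{Var} for a recent variational characterization). They posed two problems: to characterize the sign patterns for which \emph{some} matrix with the pattern is algebraically positive, and those for which \emph{every} such matrix is. In the first case the pattern is said to allow algebraic positivity, and in the second case to require it.

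Several partial answers are available. Necessary conditions for allowing algebraic positivity were given in \cite{KQZ} and by Abagat and Pelejo \cite{AP}, who also classified the patterns of order three. Das \cite{Das22} collected these conditions in the notion of an AP-irreducible pattern, and showed that a class of such patterns allows algebraic positivity. Das and Bandopadhyay \cite{DB} determined the tree patterns that allow it, and the star and path patterns that require it. The patterns associated with cycle graphs that require it were determined by Das \cite{Das24}.

Here we answer both questions without restrictions on the order or on the graph of the pattern. With a pattern we associate three bipartite multidigraphs, one for each possible sign of the eigenvalue (Definition~\ref{def:graphs}). A pair of positive eigenvectors gives rise to a positive circulation on one of them. Conversely, the Matrix-Tree Theorem shows that a positive circulation can be perturbed so that the corresponding eigenvalue is simple. This leads to the solution of the first problem (Theorem~\ref{thm:allow}).

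For the second problem, we let the entries of an algebraically positive matrix vary while their signs are kept fixed. The property can only be lost at a matrix that has a nonnegative eigenvector with a zero entry, and the possible supports of such vectors can be read from the multidigraphs. This gives a first characterization (Theorem~\ref{thm:balanced}). We then describe recursively the strongly connected multidigraphs in which no such support exists, and obtain a structural characterization that is easy to test (Theorem~\ref{thm:require}). The recursion is an analogue of the contractions used for sign-solvable linear systems by Klee \cite{Klee} and by Brualdi and Shader \cite{BS}. In our setting, left and right eigenvectors must be controlled simultaneously.

Section~\ref{sec:prelim} fixes notation and introduces the multidigraphs. Section~\ref{sec:allow} treats the patterns that allow algebraic positivity, and Section~\ref{sec:require} those that require it, with examples and consequences. The two structural results of Section~\ref{sec:require} are proved in Section~\ref{sec:proofs}.

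\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and let $\one$ be the vector of ones. A vector or matrix is positive (nonnegative) if all its entries are. The support of a vector is the set of indices of its nonzero entries, and $\diag(x)$ is the diagonal matrix with diagonal $x$.

A \textbf{sign pattern} of order $n$ is an $n\times n$ matrix $S=(s_{ij})$ with entries in $\{+,0,-\}$. We identify these symbols with $1,0,-1$ when convenient. The set of real matrices whose entries have the signs prescribed by $S$ is denoted by $Q(S)$. It is convex, and hence connected. The pattern $S$ \textbf{allows} a property if some matrix in $Q(S)$ has it, and \textbf{requires} the property if all matrices in $Q(S)$ have it. Every matrix of order one is algebraically positive, so we assume $n\geq 2$ throughout.

\subsection{Multidigraphs, circulations and spanning trees}

A multidigraph is a finite directed graph in which parallel edges are permitted. For a node $v$, let $\In(v)$ be the set of nodes with an edge to $v$, and $\Out(v)$ the set of nodes with an edge from $v$. Their elements are the in-neighbors and the out-neighbors of $v$. A multidigraph is \emph{connected} if its underlying undirected graph is connected, and \emph{strongly connected} if there is a directed path from any node to any other. The digraph of a square matrix or pattern has an edge $i\to j$ for each nonzero off-diagonal entry $(i,j)$. The matrix or pattern is \emph{irreducible} if this digraph is strongly connected.

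A \textbf{positive circulation} is a labeling of the edges by positive real numbers such that, at each node, the labels of the incoming edges and those of the outgoing edges have the same sum. We recall two standard facts.

\begin{lemma}\label{lem:circ}
A connected multidigraph has a positive circulation if and only if it is strongly connected.
\end{lemma}

\begin{proof}
In a strongly connected multidigraph every edge lies in a directed cycle, and we label each edge by the number of directed cycles containing it. Conversely, consider a positive circulation and let $X$ be the set of nodes reachable from a given node. No edge leaves $X$. Summing the circulation condition over $X$ shows that no edge enters $X$ either. By connectedness, $X$ contains all nodes.
\end{proof}

\begin{theorem}[Matrix-Tree Theorem \cite{Tutte}]\label{thm:mtt}
Let $C=(c_{ij})\in\R^{n\times n}$ have zero diagonal and let $L=\diag(C\one)-C$. The minor of $L$ obtained by deleting row $n$ and column $n$ equals
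\[
\sum_{\tau}\ \prod_{(i\to j)\in\tau}c_{ij},
\]
where $\tau$ ranges over the spanning trees of the digraph of $C$ with all edges directed towards the node $n$. In particular, the minor is positive if $C$ is nonnegative and irreducible.
\end{theorem}

\subsection{Algebraically positive matrices}

An algebraically positive matrix $A$ is irreducible, since a block triangular form of $A$ is inherited by every polynomial in $A$. We use the following characterization, in which simple means of algebraic multiplicity one.

\begin{theorem}[\cite{KQZ}]\label{thm:kqz}
A real square matrix is algebraically positive if and only if it has a simple real eigenvalue with a positive left eigenvector and a positive right eigenvector.
\end{theorem}

\begin{lemma}\label{lem:eigen}
Let $A\in\R^{n\times n}$, $\lambda\in\R$, and let $x,y$ be positive vectors with $Ax=\lambda x$ and $y^TA=\lambda y^T$. Assume that $\rank(A-\lambda I_n)=n-1$. Then
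\begin{enumerate}[(i)]
\item $A$ is algebraically positive,
\item every nonnegative right eigenvector of $A$ is a multiple of $x$, and every nonnegative left eigenvector is a multiple of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The eigenspace of $\lambda$ is spanned by $x$. If $\lambda$ were not simple, then $x=(A-\lambda I_n)w$ for some $w$. This gives $y^Tx=0$, which is impossible. Now apply Theorem~\ref{thm:kqz}.

(ii) Let $Az=\mu z$ with $z$ nonnegative and nonzero. Then $\mu\,y^Tz=y^TAz=\lambda\,y^Tz$ and $y^Tz>0$. Thus $\mu=\lambda$, and $z$ is a multiple of $x$. Left eigenvectors are treated in the same way.
\end{proof}

In particular, the eigenvalue in Theorem~\ref{thm:kqz} is unique. We denote it by $\lambda(A)$.

\begin{definition}\label{def:graphs}
Let $S$ be a sign pattern of order $n$. The multidigraph $\G_0=\G_0(S)$ has \textbf{row nodes} $r_1,\dots,r_n$, \textbf{column nodes} $c_1,\dots,c_n$, and one edge for each nonzero entry of $S$, namely
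\[
c_j\to r_i\quad\text{if } s_{ij}=+,\qquad\qquad r_i\to c_j\quad\text{if } s_{ij}=-.
\]
The multidigraph $\G_+$ is obtained from $\G_0$ by adding an edge $r_i\to c_i$ for each $i\in[n]$, and $\G_-$ by adding an edge $c_i\to r_i$ for each $i\in[n]$. The added edges are called \textbf{eigenvalue edges}.
\end{definition}

An eigenvalue edge may be parallel or opposite to the edge of the entry $s_{ii}$. Let $A\in Q(S)$ and let $\lambda\in\R$ have sign $\epsilon\in\{+,0,-\}$. We define a labeling $\pi$ of $\G_\epsilon$ by giving the edge of the entry $(i,j)$ the label $|a_{ij}|$, and each eigenvalue edge the label $|\lambda|$. Then, for $x\in\R^n$,
\begin{equation}\label{eq:row}
\big((A-\lambda I_n)x\big)_i=\sum_{e\colon c_j\to r_i}\pi(e)\,x_j\ -\sum_{e\colon r_i\to c_j}\pi(e)\,x_j ,
\end{equation}
where the sums are over the edges entering and leaving $r_i$, respectively.

\begin{remark}\label{rem:sym}
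Reversing all edges of $\G_\epsilon(S)$ gives $\G_{-\epsilon}(-S)$. Reversing all edges and exchanging $r_i$ with $c_i$ for all $i$ gives $\G_\epsilon(S^T)$. Algebraic positivity is preserved by negation and by transposition.
\end{remark}

\begin{exA}
The following pattern is irreducible, since its digraph contains the cycle $1\to2\to4\to3\to1$. The table lists the neighbors of the row nodes in $\G_+$.
\[
S=\begin{pmatrix}
0&+&-&0\\
-&0&+&+\\
+&0&0&0\\
0&0&+&0
\end{pmatrix}
\qquad\qquad
\begin{array}{c|c|c}
 &\In&\Out\\ \hline
r_1&c_2&c_1,\ c_3\\
r_2&c_3,\ c_4&c_1,\ c_2\\
r_3&c_1&c_3\\
r_4&c_3&c_4
\end{array}
\]
The table for $\G_0$ is obtained by removing $c_i$ from $\Out(r_i)$ for each $i$. The off-diagonal entries have both signs, so the Perron--Frobenius Theorem does not apply.
\end{exA}

\section{Sign patterns that allow algebraic positivity}\label{sec:allow}

We first express circulations in terms of matrices. Let $F=(f_{ij})\in Q(S)$. Give the edge of the entry $(i,j)$ in $\G_\epsilon$ the label $|f_{ij}|$, and the $i$-th eigenvalue edge a label $\delta_i>0$. The circulation conditions at $r_i$ and $c_i$ state that the $i$-th row sum and the $i$-th column sum of $F$ both equal $\epsilon\delta_i$, or that both are zero if $\epsilon=0$. Hence $\G_\epsilon$ has a positive circulation if and only if there is a matrix $F$ such that
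\begin{equation}\label{eq:linesums}
F\in Q(S),\qquad F\one=F^T\one,\qquad\text{all entries of $F\one$ have sign }\epsilon.
\end{equation}

\begin{proposition}\label{prop:allow}
Let $S$ be a sign pattern.
\begin{enumerate}[(i)]
\item Let $\epsilon\in\{+,-\}$. There is an algebraically positive $A\in Q(S)$ such that $\lambda(A)$ has sign $\epsilon$ if and only if $S$ is irreducible and $\G_\epsilon$ is strongly connected.
\item If there is an algebraically positive $A\in Q(S)$ with $\lambda(A)=0$, then $\G_+$, $\G_0$ and $\G_-$ are all strongly connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Since algebraically positive matrices are irreducible, we may assume that $S$ is irreducible. Then $\G_+$ and $\G_-$ are connected, because $r_i$ is adjacent to $c_i$ for all $i$. Further, Lemma~\ref{lem:circ} applied to the digraph of $S$ gives a nonnegative matrix $C$ with $C\one=C^T\one$, whose nonzero entries are exactly at the nonzero off-diagonal positions of $S$. The vector $C\one$ is positive since $n\geq2$. If $F\in Q(S)$, then $F+tC\in Q(S)$ for $|t|$ small.

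Let $A\in Q(S)$ be algebraically positive, with positive right and left eigenvectors $x$ and $y$, and let $F=\diag(y)A\diag(x)$. The $i$-th row sum and the $i$-th column sum of $F$ both equal $\lambda(A)x_iy_i$. Thus \eqref{eq:linesums} holds with $\epsilon$ the sign of $\lambda(A)$. Together with Lemma~\ref{lem:circ}, this proves the necessity in (i).

Assume that $\lambda(A)=0$. For small $t>0$, the matrices $F+tC$ and $F-tC$ satisfy \eqref{eq:linesums} with $\epsilon=+$ and $\epsilon=-$, respectively. So $\G_+$ and $\G_-$ are strongly connected. Since $\G_0$ has a positive circulation, (ii) follows if $\G_0$ is connected. As $S$ has no zero row, each connected component of $\G_0$ contains a column node. Restricting $x$ to the columns of one component and extending by zero gives a nonzero vector in the kernel of $A$, because the nonzero entries of any row of $A$ belong to a single component. Different components give vectors with disjoint supports. The kernel has dimension one, so there is only one component.

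It remains to prove the sufficiency in (i). Let $\G_\epsilon$ be strongly connected and choose $F$ as in \eqref{eq:linesums}. For $t$ small, $F_t=F+tC$ also satisfies \eqref{eq:linesums}. Let $d_t=F_t\one$ and
\[
M_t=\diag(d_t)-F_t=M_0+t\big(\diag(C\one)-C\big).
\]
The minor of $M_t$ obtained by deleting row $n$ and column $n$ is a polynomial in $t$. Its coefficient of $t^{n-1}$ is positive by Theorem~\ref{thm:mtt}, so we can fix a small $t$ for which the minor is nonzero. Since $M_t\one=0$, the rank of $M_t$ is $n-1$. The vector $y=\epsilon d_t$ is positive, and $A=\diag(y)^{-1}F_t$ belongs to $Q(S)$. We have
\[
A\one=\epsilon\one,\qquad y^TA=\one^TF_t=\epsilon y^T,\qquad A-\epsilon I_n=-\diag(y)^{-1}M_t .
\]
By Lemma~\ref{lem:eigen}, $A$ is algebraically positive and $\lambda(A)=\epsilon$.
\end{proof}

The solution to the first problem is an immediate consequence of the two parts of the proposition.

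\begin{theorem}\label{thm:allow}
A sign pattern $S$ allows algebraic positivity if and only if $S$ is irreducible and at least one of $\G_+(S)$ and $\G_-(S)$ is strongly connected.
\end{theorem}

\begin{exB}
The multidigraph $\G_+$ contains the cycle
\[
c_1\to r_3\to c_3\to r_4\to c_4\to r_2\to c_2\to r_1\to c_1,
\]
which visits all nodes. Hence $S$ allows algebraic positivity.
\end{exB}

We now compare Theorem~\ref{thm:allow} with the earlier necessary conditions. Let $\mathcal{B}(S)$ be the digraph on $[n]$ with an edge $i\to j$, $i\neq j$, whenever $s_{ij}=+$ or $s_{ji}=-$. Following \cite{Das22}, $S$ is \emph{AP-irreducible} if it is irreducible, every row and every column contains a $+$, and $\mathcal{B}(S)$ is strongly connected. If $S$ allows algebraic positivity, then $S$ or $-S$ is AP-irreducible \cite{KQZ,AP}.

For $I,J\subseteq[n]$, no edge of $\G_+$ leaves the set $\{r_i\mid i\in I\}\cup\{c_j\mid j\in J\}$ if and only if
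\begin{equation}\label{eq:cut}
I\subseteq J,\qquad s_{ij}\leq0\ \text{ for } i\notin I,\ j\in J,\qquad s_{ij}\geq0\ \text{ for } i\in I,\ j\notin J .
\end{equation}
Therefore, $\G_+$ fails to be strongly connected if and only if \eqref{eq:cut} holds for some pair with $J\neq\emptyset$ and $I\neq[n]$. The conditions on the rows, on the columns and on $\mathcal{B}(S)$ exclude the pairs with $J=[n]$, with $I=\emptyset$ and with $I=J$, respectively. The remaining pairs give additional obstructions.

\begin{exTwo}
Consider the pattern
\[
S=\begin{pmatrix}
0&+&+&0&0\\
+&0&-&0&0\\
0&0&0&+&-\\
-&0&0&0&+\\
0&0&0&+&0
\end{pmatrix}.
\]
Its digraph contains the cycle $1\to2\to3\to5\to4\to1$, every row and column contains a $+$, and $\mathcal{B}(S)$ contains the cycles $1\to3\to2\to1$ and $3\to4\to5\to3$. So $S$ is AP-irreducible. However, \eqref{eq:cut} holds with $I=\{1,2\}$ and $J=\{1,2,3\}$, and no edge leaves $r_5$ in $\G_-$. By Theorem~\ref{thm:allow}, $S$ does not allow algebraic positivity.
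\end{exTwo}

\begin{corollary}\label{cor:four}
Every AP-irreducible sign pattern of order $n$ allows algebraic positivity if and only if $n\leq4$.
\end{corollary}

\begin{proof}
For $n\geq5$, extend the pattern in Example~2 by $s_{k,k+1}=s_{k+1,k}=+$ for $5\leq k<n$, with all other new entries zero. The pattern remains AP-irreducible, and the two obstructions are unchanged.

Conversely, let $S$ be AP-irreducible and assume that \eqref{eq:cut} holds with $J\neq\emptyset$ and $I\neq[n]$. By Theorem~\ref{thm:allow}, it suffices to show that $n\geq5$. Each column in $J$ has a $+$, which must be in a row in $I$. So $I\neq\emptyset$. If $I=\{i\}$, then $s_{ij}=+$ for all $j\in J$, and by \eqref{eq:cut} row $i$ contains no $-$ and column $i$ contains no $+$ outside row $i$. Then no edge of $\mathcal{B}(S)$ enters $i$, a contradiction. Hence $|I|\geq2$.

Similarly, each row outside $I$ has a $+$ in a column outside $J$, so $J\neq[n]$. If $[n]\setminus J=\{j\}$, then column $j$ contains no $-$ and row $j$ contains no $+$ outside column $j$. Then no edge of $\mathcal{B}(S)$ leaves $j$. Hence $n-|J|\geq2$. Finally $I\neq J$, since otherwise no edge of $\mathcal{B}(S)$ enters $I$. We conclude that $n\geq|J|+2\geq|I|+3\geq5$.
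\end{proof}

\section{Sign patterns that require algebraic positivity}\label{sec:require}

By Lemma~\ref{lem:eigen}(ii), a matrix that has a nonnegative eigenvector with a zero entry is not algebraically positive. We will see that, for a pattern that allows algebraic positivity, such matrices are the only obstruction to requiring it.

A \textbf{square graph} is a multidigraph whose nodes are divided into a set $\mR$ of row nodes and a set $\mC$ of column nodes, with $|\mR|=|\mC|\geq1$, such that each edge joins a row node and a column node. The multidigraphs $\G_\epsilon$ are square graphs.

\begin{definition}\label{def:balanced}
Let $X$ be a subset of $\mR$ or of $\mC$ in a square graph. We say that $X$ is \emph{balanced at} a node $v$ of the other class if
\[
\In(v)\cap X\neq\emptyset\quad\Longleftrightarrow\quad\Out(v)\cap X\neq\emptyset .
\]
The set $X$ is \textbf{balanced} if it is balanced at all nodes of the other class. It is \textbf{proper} if it is different from $\emptyset$, $\mR$ and $\mC$.
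\end{definition}

In the language of Petri nets, a balanced set is both a siphon and a trap \cite{DE}. The notion does not change if all edges are reversed.

\begin{lemma}\label{lem:support}
Let $\emptyset\neq J\subseteq[n]$ and $\epsilon\in\{+,0,-\}$. Some $A\in Q(S)$ has a nonnegative right eigenvector with support $J$ and eigenvalue of sign $\epsilon$ if and only if $\{c_j\mid j\in J\}$ is balanced in $\G_\epsilon$. The same holds for left eigenvectors and the set $\{r_j\mid j\in J\}$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:sym} it is enough to consider right eigenvectors. Let $X=\{c_j\mid j\in J\}$. If $x$ is such an eigenvector, then the two sums in \eqref{eq:row} are equal. The first is positive exactly when $\In(r_i)$ meets $X$, and the second exactly when $\Out(r_i)$ meets $X$. So $X$ is balanced.

Conversely, let $X$ be balanced. Each edge is incident with exactly one row node, so we can choose labels for each $r_i$ separately. Assume there are $p$ edges from $X$ to $r_i$ and $q$ edges from $r_i$ to $X$. The numbers $p,q$ are both zero or both positive. We give the former edges the label $q$, the latter the label $p$, and all other edges at $r_i$ the label $1$. If $\epsilon\neq0$, we then divide all labels at $r_i$ by the label of its eigenvalue edge. The result is the labeling associated with a matrix $A\in Q(S)$ and $\lambda=\epsilon$. By \eqref{eq:row}, the indicator vector $x$ of $J$ satisfies $Ax=\epsilon x$.
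\end{proof}

\begin{lemma}\label{lem:limit}
Let $A_k\in Q(S)$, $k\geq1$, be algebraically positive matrices converging to $A\in Q(S)$, and assume that $\lambda(A_k)$ converges to a number $\lambda$ of sign $\epsilon$.
\begin{enumerate}[(i)]
\item $\G_\epsilon$ has a nonempty balanced set of column nodes.
\item If $\G_\epsilon$ has no proper balanced set, then $A$ is algebraically positive and $\lambda(A)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the positive right and left eigenvectors of $A_k$ to have sum one. Along a subsequence they converge to nonzero nonnegative vectors $x,y$ with $Ax=\lambda x$ and $y^TA=\lambda y^T$. By Lemma~\ref{lem:support}, their supports give balanced sets in $\G_\epsilon$. This proves (i).

Under the hypothesis of (ii), $x$ and $y$ are therefore positive. Assume $Av=\lambda v$ for a real vector $v$ that is not a multiple of $x$, and let $t=\max_i v_i/x_i$. Then $tx-v$ is a nonnegative eigenvector for $\lambda$ with a zero entry, and Lemma~\ref{lem:support} gives a proper balanced set. This is a contradiction. Hence $\rank(A-\lambda I_n)=n-1$, and Lemma~\ref{lem:eigen} applies.
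\end{proof}

The two lemmas give a first solution to the second problem.

\begin{theorem}\label{thm:balanced}
A sign pattern $S$ requires algebraic positivity if and only if
\begin{enumerate}[(i)]
\item $S$ is irreducible and at least one of $\G_+$ and $\G_-$ is strongly connected, and
\item none of $\G_+$, $\G_0$, $\G_-$ has a proper balanced set.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) is necessary by Theorem~\ref{thm:allow}, and condition (ii) by Lemma~\ref{lem:support} and Lemma~\ref{lem:eigen}(ii).

Assume both conditions, and let $U$ be the set of algebraically positive matrices in $Q(S)$. It is nonempty by Theorem~\ref{thm:allow}. It is open in $Q(S)$, since positivity of $p(A)$ is an open condition for each polynomial $p$. Let $A_k\in U$ converge to $A\in Q(S)$. The eigenvalues $\lambda(A_k)$ are bounded, so they converge along a subsequence, and $A\in U$ by Lemma~\ref{lem:limit}(ii). Hence $U$ is also closed in $Q(S)$. Since $Q(S)$ is connected, $U=Q(S)$.
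\end{proof}

Condition (ii) refers to all subsets of the row nodes and of the column nodes, and does not reveal what the patterns look like. We proceed to replace it by a structural description.

\begin{definition}\label{def:perron}
Let $\G$ be a strongly connected square graph.
\begin{enumerate}[(i)]
\item $\G$ is a \textbf{Perron graph} if it has no proper balanced set.
\item $\G$ is \textbf{elementary} if all row nodes have exactly one out-neighbor, or all row nodes have exactly one in-neighbor.
\item A row node $r$ is a \textbf{link} if $\In(r)=\{c\}$ and $\Out(r)=\{c'\}$ with $c\neq c'$. The link is \textbf{admissible} if $\Out(c)=\{r\}$ or $\In(c')=\{r\}$.
\item The \textbf{contraction} $\G/r$ of a link $r$ is the square graph obtained by deleting $r$ and its edges, and identifying $c$ with $c'$.
\end{enumerate}
\end{definition}

In an elementary graph, the map that sends each row node to its unique out-neighbor (or in-neighbor) is a bijection $\mR\to\mC$, since it is surjective by strong connectivity. If $S$ is irreducible with nonnegative off-diagonal entries, then $\G_+(S)$ is elementary. The next proposition states that every Perron graph reduces to an elementary one. It is proved in Section~\ref{sec:proofprop}.

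\begin{proposition}\label{prop:perron}
Let $\G$ be a strongly connected square graph.
\begin{enumerate}[(i)]
\item If $\G$ is elementary, then it is a Perron graph.
\item If $\G$ is a Perron graph without links, then it is elementary.
\item If $r$ is a link, then $\G/r$ is strongly connected. Moreover, $\G$ is a Perron graph if and only if $r$ is admissible and $\G/r$ is a Perron graph.
\end{enumerate}
Consequently, $\G$ is a Perron graph if and only if it can be reduced to an elementary graph by successive contractions of admissible links.
\end{proposition}

By (iii), the links can be contracted in any order, and a single link that is not admissible shows that the graph is not a Perron graph. We can now state the main result, which is proved in Section~\ref{sec:proofthm}.

\begin{theorem}\label{thm:require}
A sign pattern $S$ requires algebraic positivity if and only if it is irreducible and one of the following holds.
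\begin{enumerate}[(I)]
\item $\G_+$ or $\G_-$ is a Perron graph, and $\G_0$ has no nonempty balanced set of column nodes.
\item $\G_+$, $\G_0$ and $\G_-$ are all Perron graphs.
\end{enumerate}
In case (I), $\lambda(A)$ is nonzero and has the same sign for all $A\in Q(S)$. In case (II), it takes positive, zero and negative values.
\end{theorem}

\begin{remark}\label{rem:peel}
The condition on $\G_0$ in (I) is checked by elimination. Start with $X=\mC$. If $X$ is not balanced at a row node $r$, then the neighbors of $r$ in $X$ are all on one side of $r$. No balanced subset of $X$ contains any of them, and we remove them from $X$. The process ends with a balanced set that contains all balanced sets of column nodes. The condition holds if and only if this set is empty.
\end{remark}

\begin{exC}
The multidigraph $\G_+$ is not elementary, since $r_2$ has two in-neighbors and two out-neighbors. The node $r_4$ is a link, and it is admissible because $\In(c_4)=\{r_4\}$. In $\G_+/r_4$ the nodes $c_3,c_4$ are identified, and every row node has exactly one in-neighbor. So $\G_+$ is a Perron graph. In $\G_0$, the nodes $r_3,r_4,r_1,r_2$ successively eliminate $c_1,c_3,c_2,c_4$. By Theorem~\ref{thm:require}, $S$ requires algebraic positivity.

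This can be confirmed directly. For positive $z_1,\dots,z_7$, the matrix
\[
\begin{pmatrix}
0&z_1&-z_2&0\\
-z_3&0&z_4&z_5\\
z_6&0&0&0\\
0&0&z_7&0
\end{pmatrix}
\]
has characteristic polynomial $t^4+(z_1z_3+z_2z_6)t^2-z_1z_4z_6t-z_1z_5z_6z_7$. By Descartes' rule of signs it has exactly one positive root $\lambda$, which is simple. The corresponding eigenvectors are
\[
x=\big(z_1\lambda^2,\ \lambda^3+z_2z_6\lambda,\ z_1z_6\lambda,\ z_1z_6z_7\big)^T,\qquad
y=\big(z_6\lambda^2,\ z_1z_6\lambda,\ \lambda^3+z_1z_3\lambda,\ z_1z_5z_6\big)^T .
\]

Now change $s_{14}$ from $0$ to $-$. The new pattern still allows algebraic positivity. However, $\In(c_4)=\{r_1,r_4\}$ and $\Out(c_3)=\{r_2,r_4\}$, so the link $r_4$ is no longer admissible, and the pattern does not require algebraic positivity. Indeed, the matrix
\[
\begin{pmatrix}
0&1&-1&-1\\
-1&0&2&1\\
2&0&0&0\\
0&0&1&0
\end{pmatrix}
\]
has the left eigenvector $(1,1,1,0)$.
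\end{exC}

Links in $\G_+$ and $\G_-$ come from rows with at most one nonzero off-diagonal entry. In the absence of such rows, the classification takes a closed form.

\begin{corollary}\label{cor:converse}
Let $S$ be a sign pattern with at least two nonzero off-diagonal entries in each row. Then $S$ requires algebraic positivity if and only if it is irreducible and one of the following holds.
\begin{enumerate}[(a)]
\item All nonzero off-diagonal entries of $S$ have the same sign.
\item $S=P-P'$ for permutation matrices $P,P'$ such that $P^TP'$ is the matrix of an $n$-cycle.
\end{enumerate}
\end{corollary}

By transposition, the same is true with columns in place of rows. In particular, among the patterns with at least three nonzero off-diagonal entries in each row, the hypothesis of the Perron--Frobenius Theorem is, up to negation, the only sign condition that guarantees its conclusion.

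\begin{corollary}\label{cor:algorithm}
Whether a sign pattern of order $n$ allows algebraic positivity, and whether it requires it, can be decided with $O(n^2)$ operations.
\end{corollary}

\section{The proofs of Proposition~\ref{prop:perron} and Theorem~\ref{thm:require}}\label{sec:proofs}

\subsection{The structure of Perron graphs (Proposition~\ref{prop:perron})}\label{sec:proofprop}

Let $\G$ be a strongly connected square graph. Every node has an in-neighbor and an out-neighbor, so $\mR$ and $\mC$ are balanced. All notions in Definition~\ref{def:perron} are preserved when the edges are reversed. We prove the three parts in turn.

\medskip
\noindent\emph{Part (i).}
After reversing the edges if necessary, there is a bijection $\rho\colon\mC\to\mR$ such that $\Out(\rho(c))=\{c\}$, and hence $\In(c)=\{\rho(c)\}$, for all $c\in\mC$. Let $\mathcal{D}$ be the digraph on $\mC$ with an edge $c\to c'$ whenever $\G$ has an edge $c\to\rho(c')$. It is strongly connected because $\G$ is.

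Consider an edge $c\to c'$ of $\mathcal{D}$. If $X\subseteq\mC$ is balanced and $c\in X$, then balance at $\rho(c')$ gives $c'\in X$. If $Y\subseteq\mR$ is balanced and $\rho(c')\in Y$, then balance at $c$ gives $\rho(c)\in Y$. By the strong connectivity of $\mathcal{D}$, neither $X$ nor $Y$ is proper.

\medskip
\noindent\emph{Part (ii).}
The claim is clear if $|\mC|=1$, so let $|\mC|\geq2$. For $c\in\mC$, the set $\mC\setminus\{c\}$ is proper. Hence it is not balanced at some row node $\rho(c)$. One of the nonempty sets $\In(\rho(c))$ and $\Out(\rho(c))$ is then equal to $\{c\}$. If $\rho(c)=\rho(c')$ with $c\neq c'$, then these two sets are $\{c\}$ and $\{c'\}$ in some order, and $\rho(c)$ is a link. Therefore $\rho$ is injective, and it is a bijection since $|\mR|=|\mC|$.

Let $V$ consist of the nodes $c$ and $\rho(c)$ for all $c$ with $\Out(\rho(c))=\{c\}$, and let $W$ consist of the remaining nodes. For a column node $c\in W$ we have $\In(\rho(c))=\{c\}$. Thus the only out-neighbor of a row node in $V$ belongs to $V$, and the only in-neighbor of a row node in $W$ belongs to $W$. Every edge starts or ends at a row node, so there is no edge from $V$ to $W$. By strong connectivity, $V$ or $W$ is empty. In both cases $\G$ is elementary.

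\medskip
\noindent\emph{Part (iii).}
Let $\In(r)=\{c\}$ and $\Out(r)=\{c'\}$, and denote by $c^*$ the node of $\G/r$ obtained from $c$ and $c'$. Since $c\neq c'$, we have $|\mR|\geq2$, $r\notin\In(c)$ and $r\notin\Out(c')$. A directed path can only pass through $r$ along $c\to r\to c'$, and this segment becomes the single node $c^*$. So $\G/r$ is strongly connected.

A set $X\subseteq\mC$ is balanced at $r$ if and only if it contains both or neither of $c$ and $c'$. Such a set is balanced at another row node if and only if its image in $\G/r$ is. Hence $\G$ has a proper balanced set of column nodes if and only if $\G/r$ has one.

We turn to sets of row nodes. Assume first that $r$ is not admissible. Then each of $c$ and $c'$ has both an in-neighbor and an out-neighbor different from $r$. The same is true for the other column nodes, which are not adjacent to $r$. So $\mR\setminus\{r\}$ is a proper balanced set, and $\G$ is not a Perron graph.

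Assume next that $r$ is admissible. After reversing the edges if necessary, $\Out(c)=\{r\}$. Then
\begin{equation}\label{eq:merged}
\In(c^*)=\In(c)\cup\big(\In(c')\setminus\{r\}\big),\qquad\Out(c^*)=\Out(c').
\end{equation}
A set $Y\subseteq\mR$ is balanced at $c$ if and only if
\begin{equation}\label{eq:forced}
r\in Y\quad\Longleftrightarrow\quad\In(c)\cap Y\neq\emptyset .
\end{equation}
As $r\notin\In(c)$, each subset of $\mR\setminus\{r\}$ equals $Y\setminus\{r\}$ for exactly one set $Y$ that satisfies \eqref{eq:forced}. For such a set, \eqref{eq:merged} and $r\in\In(c')$ show that $Y$ meets $\In(c')$ if and only if $Y\setminus\{r\}$ meets $\In(c^*)$. Therefore $Y$ is balanced at $c'$ if and only if $Y\setminus\{r\}$ is balanced at $c^*$. Balance at the other column nodes does not involve $r$.

It follows that $Y\mapsto Y\setminus\{r\}$ is a bijection between the balanced sets of row nodes of $\G$ and those of $\G/r$. It sends $\emptyset$ to $\emptyset$ and $\mR$ to $\mR\setminus\{r\}$, and hence matches the proper balanced sets of the two graphs. This proves (iii).

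\medskip
The last statement of the proposition follows from (i)--(iii) by induction on $|\mR|$. \qed

\subsection{The sign of the eigenvalue (Theorem~\ref{thm:require})}\label{sec:proofthm}

Assume that $S$ requires algebraic positivity. By Theorem~\ref{thm:balanced}, $S$ is irreducible, one of $\G_+,\G_-$ is a Perron graph, and none of the three multidigraphs has a proper balanced set. If $\G_0$ has no nonempty balanced set of column nodes, then (I) holds. Otherwise, by Lemma~\ref{lem:support}, some $A\in Q(S)$ has a nonnegative eigenvector with eigenvalue zero, and $\lambda(A)=0$ by Lemma~\ref{lem:eigen}(ii). By Proposition~\ref{prop:allow}(ii), the three multidigraphs are strongly connected, so (II) holds.

Conversely, let $S$ be irreducible. If (II) holds, then $S$ requires algebraic positivity by Theorem~\ref{thm:balanced}. By Proposition~\ref{prop:allow}(i), $\lambda(A)$ takes both positive and negative values. Since $\mC$ is balanced in $\G_0$, the argument in the previous paragraph shows that it also takes the value zero.

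Assume that (I) holds. By Remark~\ref{rem:sym} we may suppose that $\G_+$ is a Perron graph. Let
\[
U_+=\big\{A\in Q(S)\mid A\text{ is algebraically positive and }\lambda(A)>0\big\}.
\]
This set is nonempty by Proposition~\ref{prop:allow}(i). A simple real eigenvalue of a real matrix remains simple and real under small real perturbations, and it varies continuously together with its normalized left and right eigenvectors. Hence $U_+$ is open in $Q(S)$ by Theorem~\ref{thm:kqz}.

Let $A_k\in U_+$ converge to $A\in Q(S)$. Along a subsequence, $\lambda(A_k)$ converges to some $\lambda\geq0$. The value $\lambda=0$ is excluded by Lemma~\ref{lem:limit}(i) and the condition on $\G_0$. So $\lambda>0$, and Lemma~\ref{lem:limit}(ii) gives $A\in U_+$. Thus $U_+$ is also closed in the connected set $Q(S)$, and $U_+=Q(S)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
Assume that $S$ requires algebraic positivity and that (a) fails. In $\G_+$ and in $\G_-$, every row node has at least three distinct neighbors, so there are no links. Suppose that $\G_+$ is a Perron graph. By Proposition~\ref{prop:perron}(ii) it is elementary. A row with a negative off-diagonal entry gives a row node with at least two out-neighbors. Hence every row node has exactly one in-neighbor, and the positive entries of $S$ form a permutation matrix. In the same way, if $\G_-$ is a Perron graph, then the positions of the negative entries of $S$ form a permutation matrix.

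At least one of these two cases occurs. Since every row has at least two nonzero entries, every row then contains both signs, and $\mC$ is balanced in $\G_0$. So (I) fails in Theorem~\ref{thm:require}, and (II) holds. Consequently $S=P-P'$, where $P$ and $P'$ have their ones at the positions $(i,\sigma(i))$ and $(i,\sigma'(i))$ for two permutations $\sigma,\sigma'$. The edges of $\G_0$ are
\[
c_{\sigma(i)}\to r_i\to c_{\sigma'(i)},\qquad i\in[n].
\]
Hence $\G_0$ is strongly connected if and only if $\sigma'\sigma^{-1}$ is an $n$-cycle. The matrix of this permutation is $P^TP'$, so (b) holds.

Conversely, let $S$ be irreducible. If (a) holds and $A\in Q(S)$, then one of $(tI_n\pm A)^{n-1}$ is positive for large $t$. If (b) holds, then $\G_0$ is a directed cycle through all nodes, so the three multidigraphs are strongly connected. Every row node has exactly one in-neighbor in $\G_0$ and in $\G_+$, and exactly one out-neighbor in $\G_-$. Thus all three are elementary, and (II) holds by Proposition~\ref{prop:perron}(i).
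\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
Irreducibility and strong connectivity are tested by graph search with $O(n^2)$ operations, which settles the first claim by Theorem~\ref{thm:allow}.

For the second claim, store a square graph as two Boolean arrays, one for each direction of the edges. For each row node, store also the number of its in-neighbors, of its out-neighbors, and of its distinct neighbors. Finding a link, testing whether it is admissible, and contracting it then take $O(n)$ operations, including the update of these numbers. There are at most $n-1$ contractions, so Proposition~\ref{prop:perron} recognizes Perron graphs with $O(n^2)$ operations. For the elimination in Remark~\ref{rem:peel}, store the number of in-neighbors and of out-neighbors of each row node in the current set $X$. Finding and removing a column node takes $O(n)$ operations, and at most $n$ nodes are removed. The claim follows from Theorem~\ref{thm:require}.
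\end{proof}

\end{document}
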